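\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\rk}{{\bf r}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}

\title{Collapsing of Hermitian rank and Levi-flat factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rank of a product of Hermitian symmetric polynomials can stay bounded while the rank of a factor tends to infinity. We trace this behavior to Levi-flatness. If $p$ has no Levi-flat factor, then the rank of $q$ is bounded in terms of the ranks of $p$ and $pq$, independently of the degrees and of the dimension. If $p$ has a Levi-flat factor, then no such bound exists. We also show that a polynomial of rank $N$ has fewer than $N^3$ irreducible factors with nonzero Levi form. We obtain a structure theorem, with a degree estimate, for rational mappings from any real algebraic hypersurface that is not Levi-flat to any hyperquadric. It settles the two cases that D'Angelo and Lebl left open for the sphere $S^3$.

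\medskip

\noindent
{\bf AMS Classification Numbers}: 32H35, 32V30, 15B57, 14P05, 12L10.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns division of Hermitian symmetric polynomials and its consequences for CR mappings. We first recall how the two subjects are related.

A real-valued polynomial $P$ on $\CC^n$ can be written
$$ P(z,\overline z)=\sum_{j=1}^A |f_j(z)|^2-\sum_{j=A+1}^{A+B}|f_j(z)|^2, \eqno (1) $$
with linearly independent holomorphic polynomials $f_j$. Its {\it signature pair} is $(A,B)$ and its {\it rank} is $\rk(P)=A+B$. If $P=pq$, then $(f_1,\dots,f_{A+B})$ sends the zero set of $p$ to a hyperquadric in $\PP^{A+B-1}$. The rank of $pq$ therefore measures the target dimension of a mapping, and one wants to know what it says about $p$ and $q$.

The inequality $\rk(pq)\le \rk(p)\rk(q)$ is elementary. D'Angelo and Lebl [DL] showed that it has no general converse: factors of arbitrarily large rank can have a product of rank $2$. They named this phenomenon {\it collapsing of rank}. Their examples of it depend on one complex variable, and in one variable every Levi form vanishes.

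Our main result, Theorem 4.2, gives the converse whenever Levi-flat factors are absent. There is a function $C$ such that
$$ \rk(p)\le N \ \hbox{ and } \ \rk(pq)\le N \quad\Longrightarrow\quad \rk(q)\le C(N), \eqno (2) $$
in all dimensions and all degrees, provided that $p$ has no Levi-flat factor. The hypotheses cannot be dropped. By Proposition 2.1, {\it every} $p$ with a Levi-flat factor has multiples of bounded rank whose quotients have unbounded rank. By Example 4.1, the bound on $\rk(p)$ is needed. We derive (2) from Theorem 4.1, which says that, up to Levi-flat factors, greatest common divisors preserve boundedness of rank.

Theorem 6.1 is an analogue of Descartes' rule of signs. Whatever its degree, a polynomial of rank $N$ has at most $(N-1)^2(N-2)$ irreducible factors with nonzero Levi form. Theorem 6.2 shows, for each fixed $p$, that the bound in (2) can be taken to be a polynomial in $N$.

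We then turn to mappings. By [DL], degree estimates fail for most target hyperquadrics. Theorem 7.1 shows what replaces them. Each rational mapping from a hypersurface that is not Levi-flat to a hyperquadric is a combination of mutually orthogonal mappings of explicitly bounded degree, and the coefficients of the combination may be arbitrary functions. When the source is a sphere and the target has rank $N$, it follows that the degrees are either at most $\binom{N-1}{2}$ or unbounded. For $S^3$, Theorem 7.1 of [DL] decides boundedness for all signature pairs other than $(3,2)$ and $(2,3)$. Corollary 7.2 shows that the degree is bounded in these two cases.

We now describe related work. Huang's lemma [H] and its extensions in [DL2] and [HL] bound $\rk(pq)$ from below by $\rk(p)$ when $p$ is a power of a quadric. The paper [GLV] bounds the rank of a form by the ranks of its restrictions to subspaces. For diagonal forms the rank is the number of terms, and our results are akin to the degree-free bounds for sparse polynomials in [FMZ]. We know of no earlier bound of the form (2) for general $p$. Degree estimates for mappings between spheres go back to Forstneri\v c [F] and Meylan [M]. See [CGYY] and [HSY] for the current state of that problem; we do not improve those estimates.

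Several ideas in the proofs are borrowed. Section 3 combines Ax's use of differential forms in transcendence questions [A], the Segre sets of [BER], and the use of ultraproducts to obtain uniform bounds, as in [DS] and [FMZ]. Transcendence degrees of CR mappings appear in [CMS]. The determinant in Section 5 is the one that Meylan uses on a Segre line. The double orthogonal complement in Section 7 is a linear form of Zaitsev's second reflection [Z], and the language of orthogonality comes from [GN].

Two matters remain open. Our proof gives no value for $C(N)$. Also, when $pq$ itself has no Levi-flat factor, we do not know whether $\rk(q)$ is bounded in terms of $\rk(pq)$ alone.

\section{Rank and Levi-flat factors}

We polarize, writing $x$ for $z$ and $y$ for $\overline z$, and we put $f^*(x,y)=\overline{f(\overline y,\overline x)}$. Thus $f$ is Hermitian symmetric when $f^*=f$. We work in affine coordinates; bihomogenization does not change signature pairs.

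\begin{definition}
The {\it rank} $\rk(f)$ of a holomorphic function $f(x,y)$ is the least number of products $a(x)b(y)$ whose sum is $f$.
\end{definition}

This definition agrees with the one following (1). We have $\rk(f)\le r$ if and only if all determinants $\det f(x^i,y^j)$ of size $r+1$ vanish. Hence the rank can be computed on any product of open sets, and a pointwise limit of functions of rank at most $r$ has rank at most $r$. A function of finite rank is a linear combination of products $f(x,y^j)f(x^i,y)$. The rational functions of finite rank therefore form the ring
$$ S=\CC(x)\otimes_{\CC}\CC(y). $$
This ring is a localization of $\CC[x,y]$, so it has unique factorization. Its units are the nonzero products $a(x)b(y)$, and multiplication by a unit preserves rank. By a {\it prime} we mean an irreducible polynomial in $\CC[x,y]$ that involves both $x$ and $y$. Up to units, these are the prime elements of $S$.

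Let $\pi$ be a prime, let $Z$ be its zero set in $\CC^n\times\CC^n$, and let $Z^\circ$ be the dense open subset where neither gradient $\pi_x$, $\pi_y$ vanishes. The {\it Segre varieties} are
$$ Z_y=\{x:\pi(x,y)=0\}, \qquad Z^x=\{y:\pi(x,y)=0\}. $$

\begin{definition}
The prime $\pi$ is {\it Levi-flat} if, at each point of $Z^\circ$,
$$ \pi_x\cdot\xi=\pi_y\cdot\eta=0 \quad\Longrightarrow\quad \sum_{i,j}\pi_{x_iy_j}\xi_i\eta_j=0. \eqno (3) $$
Otherwise $\pi$ is {\it nonflat}. A {\it Levi-flat factor} of a polynomial is a Levi-flat prime that divides it.
\end{definition}

If $\pi$ is Hermitian symmetric and $\pi(z,\overline z)$ changes sign, then the real zeros are Zariski dense in $Z$, and (3) is the usual condition. We allow complex factors, because a Hermitian symmetric polynomial may have no real zeros. Condition (3) says that the hyperplane $\ker\pi_x(x,y)$ is locally constant as $y$ moves in $Z^x$. The condition is symmetric in $x$ and $y$.

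The triples $(x,x',y)$ with $(x,y)$ and $(x',y)$ in $Z^\circ$ form a smooth variety. Let $T$ be its component containing the diagonal $x=x'$.

\begin{lemma}
Let $\pi$ be nonflat. Each nonempty open subset of $Z^\circ$ contains points $(x,y)$ and $(x,y')$ such that $Z_y$ and $Z_{y'}$ are transverse at $x$. Furthermore, the projection of $T$ to the variables $(x,x')$ is dominant.
\end{lemma}

\begin{proof}
Condition (3) fails on a dense open set. There $\ker\pi_x$ varies along $Z^x$, and the first statement follows. By symmetry, there are points of $T$ near the diagonal at which $\pi_y(x,y)$ and $\pi_y(x',y)$ are linearly independent. At such a point the projection is a submersion.
\end{proof}

We next show that a Levi-flat factor always permits unbounded collapsing.

\begin{proposition}
Let $p\ne0$ be Hermitian symmetric with a Levi-flat factor. Then there are Hermitian symmetric polynomials $q_\nu$ such that $\rk(q_\nu)\to\infty$ while $\rk(pq_\nu)$ stays bounded.
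\end{proposition}

\begin{proof}
Let $\pi$ be the factor, and work near a point $(x^0,y^0)$ of $Z^\circ$. The hyperplane $\ker \pi_x$ depends only on $x$, and each $Z_y$ is an integral hypersurface of this field of hyperplanes. Hence two of the local $Z_y$ that meet must coincide. Choose vectors $u,v$ with $\pi_y\cdot u\ne0$ and $\pi_x\cdot v\ne0$, and define algebraic functions $t$ and $\tau$ by
$$ \pi(x,y^0+t(x)u)=0,\qquad \pi(x^0+\tau(y)v,y)=0,\qquad t(x^0)=\tau(y^0)=0. $$
The level sets of $t$ are the local $Z_y$. Put $s(y)=t(x^0+\tau(y)v)$. Then $t$ and $s$ are nonconstant, and $t(x)=s(y)$ on $Z$.

Let $t_1,\dots,t_a$ and $s_1,\dots,s_b$ be all the branches of $t$ and $s$. For a polynomial $\phi$ in one variable, put
$$ R_\phi=\prod_{i,j}\bigl(\phi(t_i(x))-\phi(s_j(y))\bigr). $$
This function is rational, has rank at most $2^{ab}$, and is divisible by $\pi$ in $S$. If $\pi^*$ is proportional to $\pi$, let $\lambda$ be a Hermitian symmetric constant multiple of $\pi$. Otherwise put $\lambda=\pi\pi^*$. In both cases $\lambda$ divides $p$. Put $q_\phi=R_\phi R_\phi^*/\lambda$. Then $q_\phi\in S$, $q_\phi^*=q_\phi$, and $\rk(pq_\phi)\le 4^{ab}\,\rk(p/\lambda)$.

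At a general point $z$ the branches are regular, $\lambda(z,\overline z)\ne0$, and $t_i(z)\ne s_j(\overline z)$ for all $i,j$. Runge's theorem provides polynomials $\phi_\nu$ tending to $1$ near each $t_i(z)$ and to $0$ near each $s_j(\overline z)$. Then $q_{\phi_\nu}\to1/\lambda$ near $(z,\overline z)$. Since $1/\lambda\notin S$, its rank is infinite. Therefore $\rk(q_{\phi_\nu})\to\infty$. We obtain $q_\nu$ by clearing denominators with a factor $|h_\nu(z)|^2$.
\end{proof}

\section{Sequences of bounded rank}

To obtain bounds that do not involve the degree, we treat a sequence of polynomials of bounded rank as one element of a larger ring.

Fix a nonprincipal ultrafilter on the positive integers. A statement holds for {\it almost all} $\nu$ if it holds on a set in the ultrafilter. The {\it ultraproduct} of a sequence of rings is their product, where sequences that agree for almost all $\nu$ are identified. An ultraproduct of fields is a field.

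Let dimensions $n_\nu$ be given. Let $k$, $K$, and $L$ be the ultraproducts of the fields $\CC$, $\CC(x_1,\dots,x_{n_\nu})$, and $\CC(y_1,\dots,y_{n_\nu})$. Then $k$ is algebraically closed of characteristic zero, and $*$ interchanges $K$ and $L$. Finitely many elements of $K$ are linearly independent over $k$ if and only if their representatives are linearly independent over $\CC$ for almost all $\nu$. Hence $K\otimes_kL$ embeds in the ultraproduct of the rings $S$. Its image consists of the sequences of bounded rank.

Throughout this section, $K_0\subset K$ and $L_0\subset L$ are finitely generated field extensions of $k$, and $R=K_0\otimes_kL_0$. Let $X$ and $Y$ be smooth projective varieties over $k$ with function fields $K_0$ and $L_0$. The ring $R$ is a localization of the coordinate ring of an affine open subset of $X\times Y$. In particular it is a Noetherian domain.

\begin{lemma}
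The ring $R$ has unique factorization.
\end{lemma}

\begin{proof}
First we show that each $L$-valued point of an abelian variety over $k$ is $k$-valued. The variety comes from an abelian scheme over a finitely generated $\CC$-subalgebra of $k$. Only finitely many equations are involved, so an $L$-valued point is represented by rational mappings from $\CC^{n_\nu}$ to complex fibers of this scheme. A rational mapping from $\CC^{n_\nu}$ to an abelian variety is constant, and the assertion follows. Consequently each morphism from $Y$ to an abelian variety is constant.

A prime ideal of height one in $R$ comes from an irreducible divisor $\Delta$ on $X\times Y$. The restrictions of $\cO(\Delta)$ to the fibers $X\times\{y\}$ define a morphism from $Y$ to a translate of ${\rm Pic}^0(X)$, and this morphism is constant. By the seesaw theorem [Mu, Section 5], $\cO(\Delta)$ is the tensor product of line bundles pulled back from $X$ and from $Y$. It is therefore trivial over a product of open sets. Thus each prime ideal of height one in $R$ is principal.
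\end{proof}

Now let $\pi_\nu$ be a sequence of nonflat primes, with zero sets $Z_\nu$. We assume nothing about their ranks or degrees. Let $E$ be the ultraproduct of the function fields $\CC(Z_\nu)$. It contains both $K$ and $L$. The next result is the main step of the paper. It says that $K$ and $L$ satisfy at most one algebraic relation in $E$.

\begin{proposition}
The kernel of the restriction map $R\to E$ has height at most one.
\end{proposition}

\begin{proof}
We use the $E$-vector space $\Omega$ of K\"ahler differentials of the field extension $E/k$. Recall that elements of $E$ are algebraically independent over $k$ if and only if their differentials are linearly independent. The height of the kernel is therefore
$$ {\rm trdeg}\,K_0+{\rm trdeg}\,L_0-{\rm trdeg}\,K_0L_0=\dim_E\,(E\,dK_0\cap E\,dL_0). $$
Put $\cN=E\,dK\cap E\,dL_0$. It suffices to show that $\dim\cN\le1$.

Call a derivation of $E$ {\it internal} if it comes from a sequence of rational vector fields on the $Z_\nu$. Internal derivations annihilate $k$, and they are closed under brackets. Let $\cN_0$ consist of those forms in $\cN$ that vanish on all internal derivations. On $Z_\nu$, the vector fields that annihilate $x$ and those that annihilate $y$ together span a subspace of codimension one. Each form in $\cN$ vanishes on internal derivations of these two kinds. Hence $\dim\cN/\cN_0\le1$. We will show that $\cN_0=0$.

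Let $g_1,\dots,g_r$ be a transcendence basis of $L_0$ over $k$. Each $\omega\in\cN_0$ has two expressions
$$ \omega=\sum_j b_j\,dg_j=\sum_i a_i\,df_i, \eqno (4) $$
with $f_i\in K$ and $a_i,b_j\in E$. The $b_j$ are unique. For each $\nu$ choose two indices $\alpha,\beta$, and let $\xi$ be the internal derivation defined by the vector fields
$$ {\partial\pi_\nu\over\partial x_\beta}{\partial\over\partial x_\alpha}-{\partial\pi_\nu\over\partial x_\alpha}{\partial\over\partial x_\beta}. \eqno (5) $$
Then $\xi$ annihilates $L$. On $K$ we have $\xi=c_1\partial_1+c_2\partial_2$, where $c_1,c_2\in E$ and $\partial_1,\partial_2$ map $K$ to $K$. Each $\partial_l$ extends to an internal derivation of $E$. Since $\omega\in\cN_0$, we get
$$ \sum_i a_i\,\partial_lf_i=0 \qquad (l=1,2). \eqno (6) $$

The Lie derivative on $\Omega$ is given by ${\mathcal L}_\xi(a\,df)=\xi(a)\,df+a\,d(\xi f)$. Applying it to both sides of (4) yields
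$$ \sum_j\xi(b_j)\,dg_j=\sum_i\xi(a_i)\,df_i+\sum_{i,l}a_ic_l\,d(\partial_lf_i)+\sum_l\Bigl(\sum_ia_i\,\partial_lf_i\Bigr)dc_l. $$
The last sum vanishes by (6), and hence ${\mathcal L}_\xi\omega\in\cN$. For internal $\delta$ we have
$$ ({\mathcal L}_\xi\omega)(\delta)=\xi(\omega(\delta))-\omega([\xi,\delta])=0. $$
Thus ${\mathcal L}_\xi\omega\in\cN_0$. In other words, if we regard $\cN_0$ as a subspace of $E^r$ by means of the $b_j$, then it is preserved by applying $\xi$ to each coordinate.

Suppose that $\cN_0\ne0$, and let $\omega$ belong to its reduced row echelon basis. The pivot coordinates of ${\mathcal L}_\xi\omega$ vanish, so ${\mathcal L}_\xi\omega=0$. Hence $\xi(b_j)=0$ for all $j$. The indices in (5) were chosen arbitrarily for each $\nu$. Therefore, for almost all $\nu$, the representatives of the $b_j$ are annihilated by all the fields (5). They are thus locally constant in $x$ when $y$ is fixed.

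Let $T_\nu$ be the variety from Lemma 2.1, and let $E'$ be the ultraproduct of the fields $\CC(T_\nu)$. The two projections $T_\nu\to Z_\nu$ give embeddings $\iota_1,\iota_2:E\to E'$. They agree on $L$, and by the previous paragraph they agree on the $b_j$. The first expression in (4) shows that $\iota_1\omega=\iota_2\omega\ne0$. The second shows that this form lies in
$$ E'\,d(\iota_1K)\cap E'\,d(\iota_2K). $$
By Lemma 2.1, however, $x$ and $x'$ are independent variables on $T_\nu$. Hence $\iota_1K$ and $\iota_2K$ are linearly disjoint over $k$, and this intersection is zero. This contradiction shows that $\cN_0=0$.
\end{proof}

\section{Ranks of quotients}

We can now prove the main results.

\begin{theorem}
For each $N$ there is a number $C(N)$ with the following property. Let $p_1$ and $p_2$ be nonzero Hermitian symmetric polynomials of rank at most $N$, in any number of variables. Then there are Hermitian symmetric polynomials $g,u_1,u_2$ such that
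\begin{itemize}
\item $p_1=gu_1$ and $p_2=gu_2$.
\item The ranks of $g$, $u_1$, and $u_2$ are at most $C(N)$.
\item Each prime that divides both $u_1$ and $u_2$ is Levi-flat.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose not. Then for each $\nu$ there is a pair $p_{1,\nu},p_{2,\nu}$ of rank at most $N$, in some dimension $n_\nu$, having no such factorization with ranks at most $\nu$. These sequences define nonzero elements $p_1,p_2$ of $K\otimes_kL$. Choose a finitely generated $K_0$ such that both lie in $R=K_0\otimes_kL_0$, where $L_0$ is the image of $K_0$ under $*$.

By Lemma 3.1 we can write $p_i=gu_i$ in $R$, with $u_1$ and $u_2$ relatively prime. Since $*$ is an automorphism of $R$ fixing $p_1$ and $p_2$, the elements $g$ and $g^*$ differ by a unit. Represent $g,u_1,u_2$ by sequences $g_\nu,u_{1,\nu},u_{2,\nu}$ whose ranks are at most a number $C$ independent of $\nu$.

Suppose, for almost all $\nu$, that a nonflat prime $\pi_\nu$ divides both $u_{1,\nu}$ and $u_{2,\nu}$. Then $u_1$ and $u_2$ lie in the kernel considered in Proposition 3.1. This kernel is then a prime ideal of height one, and hence is principal. That is impossible, because $u_1$ and $u_2$ are relatively prime. Thus, for almost all $\nu$, each common prime factor of $u_{1,\nu}$ and $u_{2,\nu}$ is Levi-flat.

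Multiply $g_\nu$ by a unit of $S$ to make it a product of primes, and divide the $u_{i,\nu}$ by the same unit. The ranks do not change, and the $u_{i,\nu}$ become polynomials. Now $g_\nu^*$ is a constant multiple of $g_\nu$. After rescaling, $g_\nu$ is Hermitian symmetric, and hence so are the $u_{i,\nu}$. For almost all $\nu\ge C$ we have contradicted the choice of $p_{1,\nu}$ and $p_{2,\nu}$.
\end{proof}

\begin{theorem}
Let $p\ne0$ be a Hermitian symmetric polynomial. The following statements are equivalent:
\begin{itemize}
\item $p$ has no Levi-flat factor.
\item For each $N$, the Hermitian symmetric polynomials $q$ with $\rk(pq)\le N$ have bounded rank.
\item For each $N\ge\rk(p)$ and each Hermitian symmetric polynomial $q$ with $\rk(pq)\le N$, we have $\rk(q)\le C(N)$.
\end{itemize}
For arbitrary $p$, if $\rk(p)\le N$ and $\rk(pq)\le N$, then $p$ has a Hermitian symmetric divisor $\ell$, all of whose prime factors are Levi-flat, with $\rk(\ell)\le C(N)$ and $\rk(\ell q)\le C(N)$.
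\end{theorem}

\begin{proof}
We may assume that $q\ne0$. Apply Theorem 4.1 to $p$ and $pq$, and put $\ell=u_1$. Then $u_2=\ell q$, and the last assertion follows. If $p$ has no Levi-flat factor, then $\ell$ is a unit of $S$, and $\rk(q)=\rk(\ell q)$. Thus the first statement implies the third, which implies the second. The second implies the first by Proposition 2.1.
\end{proof}

\begin{example}
We adapt an example of Schinzel [S]. Let $1<a<b$ be relatively prime and put $t=|z_1|^2$. The polynomials $p_1=t^{ab}-1$ and $p_2=(t^a-1)(t^b-1)$ have ranks $2$ and $4$. Their greatest common divisor
$$ q=(1+t+\dots+t^{a-1})(t^b-1) $$
has rank $2a$. Hence Levi-flat common factors must be allowed in Theorem 4.1.

Next put $p=p_1/q+(t-1)|z_2|^2$. Then $pq=p_1+|z_2|^2p_2$ has rank $6$. The polynomial $p$ is irreducible, because it is linear in $x_2$ with relatively prime coefficients. Its zero set is given by $x_2y_2=\phi(x_1y_1)$, where $\phi$ has a pole at $1$. The ratio $x_1p_{x_1}/(x_2p_{x_2})=-t\phi'(t)/\phi(t)$ is therefore not constant along $Z^x$, and $p$ is nonflat. Thus the assumption $\rk(p)\le N$ cannot be omitted from (2).
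\end{example}

\section{Degrees of families of subspaces}

The remaining results are effective and do not use ultraproducts. A subspace $\cF$ of $\CC(x)^N$ defines a rational mapping $x\mapsto\cF_x$ to a Grassmannian.

\begin{definition}
Write the Pl\"ucker coordinates of $\cF$ as polynomials without a common factor. The {\it degree} $\deg\cF$ is the largest of their degrees.
\end{definition}

On a smooth projective curve, a rational family of subspaces extends to a subbundle of the trivial bundle. We define the degree of the family to be minus the degree of this subbundle. Then $\deg\cF$ is the degree of the restriction of $\cF$ to a general line.

\begin{lemma}
The space $\cF$ has the same degree as its annihilator, and it has a basis of polynomial vectors of degree at most $\deg\cF$. Both $\cF_1+\cF_2$ and $\cF_1\cap\cF_2$ have degree at most $\deg\cF_1+\deg\cF_2$. The last statement holds also on a curve.
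\end{lemma}

\begin{proof}
The annihilator has the same Pl\"ucker coordinates up to sign. Cramer's rule gives a basis whose entries are Pl\"ucker coordinates, again up to sign. On a curve, addition maps the bundle $\cF_1\oplus\cF_2$ onto a subsheaf of full rank in $\cF_1+\cF_2$, with kernel $\cF_1\cap\cF_2$. Hence the degrees of the sum and of the intersection, which are nonnegative, add up to at most $\deg\cF_1+\deg\cF_2$.
\end{proof}

The point of the next estimate is that the degrees of the $G_i$ do not appear in it.

\begin{proposition}
Let $\pi$ be a nonflat prime of degree $a$ in $x$, and let $G_1,\dots,G_m$ lie in $\CC[y]^N$. Suppose that
$$ \cA=\{F\in\CC(x)^N: F\cdot G_i=0 \hbox{ on } Z \hbox{ for all } i\} $$
is not zero. Then $\deg\cA\le(N-1)(N-2)a$. If $\pi=x\cdot y-1$, then $\deg\cA\le\binom{N-1}2$.
\end{proposition}

\begin{proof}
We may assume that some $G_i$ is not zero.

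{\it Step 1.} The vector fields
$$ \eta_{\alpha\beta}=\pi_{y_\beta}{\partial\over\partial y_\alpha}-\pi_{y_\alpha}{\partial\over\partial y_\beta} \eqno (7) $$
are tangent to $Z$. Let $V_l\subset\CC(Z)^N$ be spanned by the results of applying words of length at most $l$ in these fields to the $G_i$. The spaces $V_l$ increase strictly until they stabilize at a space $V$, say of dimension $e$. A vector $F(x)$ lies in $\cA$ if and only if it annihilates $V$, so $e\le N-1$. Choose a basis $v_1,\dots,v_e$ of such derivatives, adapted to the filtration by the $V_l$. The word defining $v_j$ has length at most $j-1$. The total length $w$ of these words therefore satisfies $w\le\binom{N-1}2$. Put $W=v_1\wedge\dots\wedge v_e$.

Since the fields (7) preserve $V$, the subspace $V_{(x,y)}$ is locally constant along $Z^x$. It is thus an algebraic function of $x$. The sum $\cE_x$ of its branches is rational in $x$, and $\cE$ is the annihilator of $\cA$.

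{\it Step 2.} Let $X$ be a desingularization of the closure of the set of points $(x,V_{(x,y)})$ in the product of $\PP^n$ and the Grassmannian. The projection $\rho:X\to\PP^n$ is generically finite, say of degree $s$. Let $\Lambda$ and $H$ be the pullbacks to $X$ of the hyperplane class and of the Pl\"ucker class. Both are nef. Since $\pi$ is nonflat, $n\ge2$. For divisor classes on $X$ put
$$ (D_1,D_2)=D_1\cdot D_2\cdot\Lambda^{n-2}. $$
Take a general line in $\PP^n$, and pass to the Galois closure, of degree $\delta$, of its preimage in $X$. There each of the $s$ branches of $V$ has degree $(\delta/s)(H,\Lambda)$, and their sum has degree $\delta\deg\cE$. Lemma 5.1 gives
$$ \deg\cA=\deg\cE\le(H,\Lambda). \eqno (8) $$

The hypersurface $Z$ lifts birationally to an irreducible divisor $\widetilde Z$ in $X\times\CC^n$. Let $\Gamma_y\subset X$ be its fiber over a general $y$, and let $\Gamma$ be the numerical class of this fiber. Since $\rho$ maps $\Gamma_y$ birationally to $Z_y$, we have $(\Gamma,\Lambda)=a$. By Lemma 2.1 we can find $\Gamma_y$ and $\Gamma_{y'}$ that meet transversally at a point where $\rho$ is a local isomorphism. This property survives small changes in $y$ and $y'$. Since $\widetilde Z$ dominates $X$, we may also assume that the two fibers have no common component. Therefore $(\Gamma,\Gamma)>0$.

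{\it Step 3.} We claim that
$$ (H,\Gamma)\le w\,(\Gamma,\Gamma). \eqno (9) $$
Let $\sigma$ be a local equation for $\widetilde Z$. Replace $\pi$ by $\sigma$ in (7) and use the same words as before. We obtain a regular multivector $W^\sigma$ on $\widetilde Z$. If we multiply $\sigma$ by a unit $u$, then on $\widetilde Z$ each vector field is multiplied by $u$. A derivative given by a word of length $l$ is then multiplied by $u^l$, modulo $V_{l-1}$. Because the basis is adapted to the filtration, $W^{u\sigma}=u^wW^\sigma$.

The components of $W^\sigma$ therefore define sections of $\cO(w\widetilde Z)$ over $\widetilde Z$. They are not all zero, since $\pi$ is itself a local equation at a general point. They are proportional to the Pl\"ucker coordinates of $V$, which are sections of $H$ without common zeros. The ratio is a nonzero section of $\cO(w\widetilde Z-H)$ over $\widetilde Z$. For general $y$ it vanishes identically on no component of $\Gamma_y$. Since $\Lambda$ is nef, (9) follows.

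{\it Step 4.} By the Hodge index theorem, our intersection form is negative semi-definite on the orthogonal complement of $\Gamma$. Write $H=\alpha\Gamma+H'$ and $\Lambda=\beta\Gamma+\Lambda'$, with $H'$ and $\Lambda'$ orthogonal to $\Gamma$. Then $0\le\alpha\le w$ and $\beta(\Gamma,\Gamma)=a$. From $(H,H)\ge0$ and $(\Lambda,\Lambda)\ge0$ we get
$$ -(H',H')\le\alpha^2(\Gamma,\Gamma),\qquad -(\Lambda',\Lambda')\le\beta^2(\Gamma,\Gamma). $$
The Cauchy--Schwarz inequality now yields
$$ (H,\Lambda)=\alpha\beta(\Gamma,\Gamma)+(H',\Lambda')\le2\alpha\beta(\Gamma,\Gamma)\le2wa. $$
Together with (8), this inequality proves the first estimate.

If $\pi=x\cdot y-1$, then $Z^x$ is irreducible, and hence $\rho$ is birational. Also $Z_y$ is a general hyperplane, so $\Gamma=\Lambda$. In this case (8) and (9) give $\deg\cA\le w$.
\end{proof}

\section{The number of nonflat factors}

The polynomial $|z_1|^{2d}-1$ has rank $2$ and has $d$ prime factors, all Levi-flat. Nonflat factors behave differently.

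Let $P\ne0$ have rank $N$, and put $c=(N-1)(N-2)$. Write $P=F(x)\cdot G(y)$, where the $N$ components of $G$ are linearly independent. For a divisor $u$ of $P$, put
$$ \cA(u)=\{F'\in\CC(x)^N: u \hbox{ divides } F'\cdot G \hbox{ in } S\}. $$
This space contains $F$. Let $\pi$ be a nonflat prime of degree $a$ in $x$ such that $\pi^\mu$ divides $P$. A vector $F'$ lies in $\cA(\pi^\mu)$ if and only if $F'\cdot\partial_y^\alpha G=0$ on $Z$ for all $|\alpha|<\mu$. Proposition 5.1 therefore gives
$$ \deg\cA(\pi^\mu)\le ca. \eqno (10) $$

\begin{theorem}
A nonzero polynomial of rank $N$ has at most $(N-1)^2(N-2)$ nonflat prime factors, counted with multiplicity.
\end{theorem}

\begin{proof}
List these factors as $\pi_1,\dots,\pi_m$, so that their degrees in $x$ satisfy $a_1\le\dots\le a_m$. Put $\cF_0=\CC(x)^N$ and $\cF_j=\cA(\pi_1\cdots\pi_j)$. Then $\cF_j=\cF_{j-1}\cap\cA(\pi_j^\mu)$ for a suitable $\mu$. Put $\epsilon_j=1$ if $\cF_j\ne\cF_{j-1}$, and $\epsilon_j=0$ otherwise. Since $\cF_m\ne0$, we have $\sum\epsilon_j\le N-1$.

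By Lemma 5.1, $\cF_j$ contains a nonzero polynomial vector $F'$ of degree at most $\deg\cF_j$. The polynomial $F'\cdot G$ is not zero, and it is divisible by $\pi_1\cdots\pi_j$. Using (10) and Lemma 5.1 again, we obtain
$$ \sum_{i\le j}a_i\le\deg\cF_j\le c\sum_{i\le j}\epsilon_ia_i. $$
Thus each partial sum $s_j=\sum_{i\le j}(1-c\epsilon_i)a_i$ is at most $0$. Summation by parts gives
$$ \sum_{j=1}^m(1-c\epsilon_j)={s_m\over a_m}+\sum_{j<m}s_j\Bigl({1\over a_j}-{1\over a_{j+1}}\Bigr)\le0. $$
Hence $m\le c\sum\epsilon_j\le c(N-1)$.
\end{proof}

In geometric terms, consider a rational mapping to $\PP^{N-1}$ whose image is not contained in a given hyperquadric. Apart from Levi-flat ones, fewer than $N^3$ irreducible real algebraic hypersurfaces are mapped into that hyperquadric.

\begin{theorem}
Let $p$ be a nonzero Hermitian symmetric polynomial on $\CC^n$, of degree $d$ in $z$, with no Levi-flat factor. If $\rk(pq)=N\ge1$, then
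$$ \rk(q)\le N\binom{n+(N-1)(N-2)d}{n}. $$
\end{theorem}

\begin{proof}
Take $P=pq$. After moving a unit of $S$ from $p$ to $q$, we may assume that $p$ is a product of primes. By (10) and Lemma 5.1, the space $\cA(p)$ has a basis of at most $N$ polynomial vectors $F_j$ of degree at most $cd$. Write $F=\sum h_j(x)F_j$ and $F_j\cdot G=pq_j$. Then $q=\sum h_jq_j$. Each $q_j$ is a polynomial of degree at most $cd$ in $x$, and hence its rank is at most $\binom{n+cd}n$.
\end{proof}

\begin{example}
Let $d\ge3$ be odd and let $\omega$ be a primitive $d$-th root of unity. The group-invariant polynomial
$$ \prod_{j=0}^{d-1}\bigl(1-\omega^j|z_1|^2-\omega^{2j}|z_2|^2\bigr) $$
has rank $N=(d+5)/2$, and its quotient by $1-|z_1|^2-|z_2|^2$ has rank $d(d+1)/2$. See [DL, Section 4]. Thus $2N-5$ nonflat factors can occur in Theorem 6.1, and quadratic growth occurs in Theorem 6.2.
\end{example}

\section{CR mappings to hyperquadrics}

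In this section $p$ is a Hermitian symmetric nonflat prime of degree $d$ in $z$. Fix a signature pair $(A,B)$ and put $N=A+B$. Put $D=(N-1)(N-2)d$. When $p=\|z\|^2-1$ and $n\ge2$, we instead put $D=\binom{N-1}2$.

For $F,F'\in\CC(x)^N$ write
$$ \langle F,F'\rangle=\sum_{j\le A}F_j(x)\overline{F'_j(\overline y)}-\sum_{j>A}F_j(x)\overline{F'_j(\overline y)}. $$
We call $F$ and $F'$ {\it orthogonal} if $\langle F,F'\rangle$ vanishes on $Z$. This relation is symmetric, because $p^*=p$. We write $\cF^\perp$ for the subspace orthogonal to $\cF$.

Let $J$ be the set of multiples of $p$ with signature pair $(A,B)$. By (1), its elements are the polynomials $\langle F,F\rangle$, where $F$ is a polynomial vector that is orthogonal to itself and has linearly independent components. As in [DL], the {\it projective degree} of such an element is the degree of $F$ after common factors have been removed, and $\cD^*(J)$ is the supremum of these degrees.

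\begin{definition}
A {\it null system} of {\it length} $m$ consists of polynomial vectors $\Phi_1,\dots,\Phi_m$ of degree at most $D$, linearly independent over $\CC(x)$, such that $\Phi_i$ is orthogonal to $\Phi_j$ for all $i$ and $j$, including $i=j$. It is {\it full} if the values of the $\Phi_j$ together span $\CC^N$.
\end{definition}

\begin{theorem}
A nonzero $F\in\CC(x)^N$ is orthogonal to itself if and only if
$$ F=h_1\Phi_1+\dots+h_m\Phi_m \eqno (11) $$
for a null system $\Phi_1,\dots,\Phi_m$ and rational functions $h_j$.
\end{theorem}

\begin{proof}
Each combination (11) is orthogonal to itself. Conversely, suppose that $F\in F^\perp$, and put $\cF=F^{\perp\perp}$. Then
$$ F\in\cF\subset F^\perp=\cF^\perp. $$
Thus any two elements of $\cF$ are orthogonal. The space $\cF$ is defined by orthogonality to a polynomial basis of $F^\perp$, so $\deg\cF\le D$ by Proposition 5.1. By Lemma 5.1 it has a basis that is a null system.
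\end{proof}

\begin{corollary}
The set $J$ is nonempty if and only if a full null system exists. If there is a full null system of length at least $2$, then $\cD^*(J)=\infty$. Otherwise every element of $J$ has projective degree at most $D$.
\end{corollary}

\begin{proof}
If the components of $F$ are linearly independent, then the system in (11) is full. Conversely, given a full system, choose distinct points $z^1,\dots,z^N$ and indices $j_i$ such that the vectors $\Phi_{j_i}(z^i)$ form a basis. By interpolation, there are polynomials $h_j$ for which $F(z^i)=\Phi_{j_i}(z^i)$. The components of $F$ are then linearly independent.

If the length is at least $2$, then $F\wedge\Phi_j\ne0$ for some $j$. For a general polynomial $h$ of large degree, $F+h\Phi_j$ has linearly independent components and large degree. Each common factor of its components divides the components of the fixed multivector $F\wedge\Phi_j$. The projective degrees are therefore unbounded. If instead all full systems have length $1$, then (11) shows that all projective degrees are at most $D$.
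\end{proof}

For the sphere, the existence of a full null system of a given length is a finite system of real polynomial equations and inequalities with rational coefficients. By Tarski's theorem, one can therefore decide for each $n$, $A$, and $B$ whether $J$ is empty and whether $\cD^*(J)$ is finite. In the following cases no computation is needed.

\begin{theorem}
Every element of $J$ has projective degree at most $D$ in each of these cases:
\begin{itemize}
\item $B=1$ and $p$ changes sign.
\item $A+B\le5$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that there is a full null system of length $m\ge2$. Let $\cF_x$ be the span of its values at a general point $x$.

In the first case the real zeros of $p$ are Zariski dense in $Z$. At a general real zero, $\cF_x$ is an $m$-dimensional null subspace for a Hermitian form with only one negative eigenvalue and no zero eigenvalue. No such subspace exists.

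Consider the second case. For general $y$, orthogonality places all the $\cF_x$ with $x\in Z_y$ in one subspace of dimension $N-m$. Hence $m=2$ and $N\ge4$, and this subspace has dimension at most $3$. By Lemma 2.1, two general points $x,x'$ lie on such a $Z_y$. The lines $\PP(\cF_x)$ therefore form an irreducible family in which any two members meet. Such lines either lie in one plane or pass through one point.

The first alternative contradicts fullness, since $N\ge4$. In the second, a constant vector $v\ne0$ is orthogonal to each $\Phi_j$. The function $\langle v,\Phi_j\rangle$ depends only on $y$ and vanishes on $Z$, so it is identically zero. Again fullness is contradicted. The result now follows from Corollary 7.1.
\end{proof}

The first case is a degree estimate, linear in $d$, for rational mappings from any irreducible real algebraic hypersurface that is not Levi-flat to a sphere. The second case answers the question left open in [DL].

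\begin{corollary}
Let $p=|z_1|^2+|z_2|^2-1$, and let $(A,B)$ be $(3,2)$ or $(2,3)$. Then $5\le\cD^*(J)\le6$.
\end{corollary}

\begin{proof}
Here $D=6$, and Theorem 7.2 gives the upper bound. Put $s=|z_1|^2$ and $t=|z_2|^2$. The polynomial
$$ s^5+t^5+5st-5s^2t^2-1 $$
vanishes when $s+t=1$. It has signature pair $(3,2)$ and projective degree $5$. Its negative has signature pair $(2,3)$.
\end{proof}

Together with Theorem 7.1 of [DL], this corollary completes the list of signature pairs that admit a degree estimate for $S^3$. When $J$ is nonempty, $\cD^*(J)$ is infinite exactly when $A\ge2$, $B\ge2$, and $A+B\ge6$.

\section{Bibliography}

\noindent [A] Ax, J., On Schanuel's conjectures, {\it Ann. of Math.} 93 (1971), 252--268.
\medskip

\noindent [BER] Baouendi, M. S., Ebenfelt, P., and Rothschild, L. P., Algebraicity of holomorphic mappings between real algebraic sets in $\CC^n$, {\it Acta Math.} 177 (1996), 225--273.
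\medskip

\noindent [CGYY] Chen, J., Gao, Y., Yin, W., and Yuan, P., Degree estimates for rational proper maps between balls, arXiv:2612.43394.
\medskip

\noindent [CMS] Coupet, B., Meylan, F., and Sukhov, A., Holomorphic maps of algebraic CR manifolds, {\it Internat. Math. Res. Notices} (1999), no. 1, 1--29.
\medskip

\noindent [DL] D'Angelo, J. and Lebl, J., Hermitian symmetric polynomials and CR complexity, {\it J. Geom. Anal.} 21 (2011), 599--619; arXiv:1003.0126.
\medskip

\noindent [DL2] D'Angelo, J. and Lebl, J., Pfister's theorem fails in the Hermitian case, {\it Proc. Amer. Math. Soc.} 140 (2012), 1151--1157.
\medskip

\noindent [DS] van den Dries, L. and Schmidt, K., Bounds in the theory of polynomial rings over fields. A nonstandard approach, {\it Invent. Math.} 76 (1984), 77--91.
\medskip

\noindent [F] Forstneri\v c, F., Extending proper holomorphic mappings of positive codimension, {\it Invent. Math.} 95 (1989), 31--62.
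\medskip

\noindent [FMZ] Fuchs, C., Mantova, V., and Zannier, U., On fewnomials, integral points, and a toric version of Bertini's theorem, {\it J. Amer. Math. Soc.} 31 (2018), 107--134.
\medskip

\noindent [GN] Gao, Y. and Ng, S.-C., Local orthogonal maps and rigidity of holomorphic mappings between real hyperquadrics, {\it J. Math. Pures Appl.} 170 (2023).
\medskip

\noindent [GLV] Grundmeier, D., Lebl, J., and Vivas, L., Bounding the rank of Hermitian forms and rigidity for CR mappings of hyperquadrics, {\it Math. Ann.} 358 (2014), 1059--1089.
\medskip

\noindent [HL] Helal, A. A. and Lebl, J., Hermitian rank in ideal powers, arXiv:2503.05976.
\medskip

\noindent [HSY] Hu, T., Shi, M., and Yuan, P., Sharp degree bound for rational proper maps from ${\mathbb B}^2$ to ${\mathbb B}^4$, arXiv:2609.15698.
\medskip

\noindent [H] Huang, X., On a linearity problem for proper holomorphic maps between balls in complex spaces of different dimensions, {\it J. Differential Geom.} 51 (1999), 13--33.
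\medskip

\noindent [M] Meylan, F., Degree of a holomorphic map between unit balls from $\CC^2$ to $\CC^n$, {\it Proc. Amer. Math. Soc.} 134 (2006), 1023--1030.
\medskip

\noindent [Mu] Mumford, D., Abelian Varieties, Oxford University Press, London, 1970.
\medskip

\noindent [S] Schinzel, A., On the greatest common divisor of two univariate polynomials, I, in {\it A Panorama of Number Theory}, Cambridge University Press, 2002, 337--352.
\medskip

\noindent [Z] Zaitsev, D., Algebraicity of local holomorphisms between real-algebraic submanifolds of complex spaces, {\it Acta Math.} 183 (1999), 273--305.

\end{document}
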